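# Vanishing caches achieve full cooperation in interference networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the cache-aided interference network, each of $M$ transmitters stores a fraction $\mu$ of a library before the demands of $K$ users and the channel are known. The optimal delivery time has been known only within a factor of 2. For $M=K\to\infty$, the best bounds were $1$ and $2-\mu$. We show that the answer is $1$. More generally, the caches lose fewer than $1/\mu$ degrees of freedom in total compared with full transmitter cooperation, whatever the size of the network. We also find the least cache size that attains full cooperation exactly when $K\le M+1$, the entire tradeoff when $\min\{M,K\}=2$, and the tradeoff for $\mu\ge 1/2$ when $M=K$.

## 1. The problem and previous results

We use the model of Maddah-Ali and Niesen [2] and Sengupta, Tandon and Simeone [3]. There are $M\ge2$ transmitters and $K\ge2$ receivers, each with one antenna. The channel is
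$$Y=HX+Z.$$
The matrix $H\in\mathbb C^{K\times M}$ is constant and known to all nodes during delivery. The noise is i.i.d. standard complex Gaussian, and each transmitter has power $P$. The library consists of $N\ge K$ independent uniform files of $L$ bits.

A *placement* gives each transmitter an arbitrary function of each file, of at most $\mu L$ bits, where $\mu\ge1/M$. It may depend on $P$ and $L$, but **not on $H$ or on the demands**. Each receiver then requests a file. The transmitters, each using only its own cache, deliver the requested files in $T=T(H,P,L)$ channel uses.

A number $\delta$ is *achievable* if there is one family of placements with the following property. For almost every $H$ there are delivery codes whose worst-demand error probability vanishes as $L\to\infty$, for all large $P$, and which satisfy
$$\limsup_{P\to\infty}\ \limsup_{L\to\infty}\ \frac{T\log P}{L}\le\delta .$$
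The infimum $\delta^*(\mu)$ of the achievable numbers is the *normalized delivery time*. The sum degrees of freedom are $\mathrm{DoF}(\mu)=K/\delta^*(\mu)$. The function $\delta^*$ is nonincreasing, and it is convex by file splitting [3, Lemma 1]. Full cooperation ($\mu=1$) gives
$$\delta_0=\frac{K}{\min\{M,K\}}.$$

The problem is to determine $\delta^*(\mu)$. To our knowledge, the best previous results are the following.

- Sengupta, Tandon and Simeone [3, Proposition 1] proved
$$\ell\,\delta^*(\mu)+(M-\ell)(K-\ell)\mu\ \ge\ K,\qquad 1\le \ell\le\min\{M,K\},\tag{1}$$
and determined $\delta^*$ within a factor of 2. Interference alignment for the X channel [8, 9] gives the endpoint
$$\delta^*(1/M)=(M+K-1)/M.\tag{2}$$
These facts solve the $2\times2$ network.
- Maddah-Ali and Niesen [2] gave a $3\times3$ scheme that meets (1) for $\mu\ge2/3$. Xu, Tao and Liu [4] generalized it. Their scheme meets (1) for $M=K$ and $\mu\ge1-1/K$, and it attains $\delta=1$ for $\mu\ge K/M$.
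- Naderializadeh, Maddah-Ali and Avestimehr [6] obtained $\mathrm{DoF}\ge\min\{K,\mu M\}$ for integer $\mu M$. Hachem, Niesen and Diggavi [7] gave a constant-factor characterization that also allows receiver caches.
- Girgis, Ercetin, Nafie and ElBatt [5] obtained
$$\delta^*(\mu)\le\max\{1,\ 1+K/M-\mu\}.\tag{3}$$
They showed that the standard uncoded placement cannot meet (1) in general, and they asked for better placements or better converses.

For $M=K\to\infty$ with $\mu$ fixed, these results leave $\delta^*$ anywhere between $1$ and $2-\mu$. Papers [4, 5, 7] use time-varying channels. Our schemes work in that model too (Remark 6).

## 2. New results

**Theorem 1.** For all $M,K\ge2$ and $1/M\le\mu\le1$,
$$\mathrm{DoF}(\mu)\ \ge\ \min\{K,\ M+1-\lceil 1/\mu\rceil\}.$$
Consequently $0\le\min\{M,K\}-\mathrm{DoF}(\mu)<1/\mu$. If $\mu M>1$, then
$$\delta_0\le\delta^*(\mu)\le\frac{\delta_0}{1-1/(\mu M)}.$$

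This settles the problem for large networks.

**Corollary 2.** Along any sequence of networks with $\mu M\to\infty$, we have $\delta^*/\delta_0\to1$. For $M=K$,
$$\tfrac14\left(1/\mu-1\right)\ \le\ K-\mathrm{DoF}(\mu)\ <\ 1/\mu .$$
Hence, as $M=K\to\infty$, we have $\delta^*\to1$ if and only if $\mu K\to\infty$.

We also obtain exact results for finite networks.

**Theorem 3.** Suppose $K\le M+1$ or $M=2$. Then $\delta^*(\mu)=\delta_0$ if and only if
$$\mu\ \ge\ \mu_0:=\frac{\delta_0}{|M-K|+1}.$$

**Theorem 4.**

(a) If $\min\{M,K\}=2$, then $\delta^*(\mu)=\max\{K-(M-1)(K-1)\mu,\ \delta_0\}$ for all $\mu\in[1/M,1]$.

(b) If $M=K$, then $\delta^*(\mu)=(K-\mu)/(K-1)$ for all $\mu\in[1/2,1]$.

For example, take the $50\times50$ network used as an illustration in [5]. At $\mu=1/2$, bound (3) gives $33.3$ DoF, while the exact value is $4900/99\approx49.5$. At $\mu=1/10$, bound (3) gives $26.3$ and Theorem 1 gives $41$. For $M=2K$, the cache size known to give $\delta^*=1$ drops from $1/2$ to the optimal value $1/(K+1)$.

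We do not determine the exact tradeoff for every finite $(M,K,\mu)$. For instance, $M=K=3$ with $1/3<\mu<1/2$ remains open. Like other asymptotic alignment schemes, ours need very large files and very high signal-to-noise ratios.

### The idea

Nikbakht, Wigger and Shamai [1] study mixed-delay traffic with a limited number of cooperation rounds. They silence a small, time-shared set of users, so that limited cooperation suffices to serve all the others without interference. The transmitters that cancel the interference receive only precomputed signals, rather than all the messages behind those signals.

Our scheme for limited storage has similar features. Silencing $r-1$ users of a square network gives each remaining user an $r$-dimensional space of zero-forcing directions. We send $r$ streams through that space. Each transmitter needs only one precomputed combination of those streams, which has $1/r$ of their total size.

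The obstacle is that the right combination depends on $H$, which is unknown when the caches are filled. We therefore precompute with *indeterminates* in place of the beamforming coefficients.

For example, let $M=3$ and $K=2$. Write a file as two integer polynomials $u,v$ in $z_1,z_2$. The three transmitters store the coefficients of
$$u,\qquad v,\qquad z_1u+z_2v .$$
For large degrees, each stores about half of the file. To serve user 1, they evaluate their polynomials at $z_a=-h_{2a}/h_{23}$. The signal vanishes at user 2, and user 1 can recover both $u$ and $v$. User 2 is served simultaneously in the same way.

Monomial alignment is due to Cadambe and Jafar [8], and its constant-channel form to Motahari et al. [9]. Our compression is the transpose of the alignment used to repair MDS codes [10, 11]. Operating on the coefficients of formal polynomials also appears in [12, 13].

## 3. From integer schemes to codes

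Let $\omega=(H,\theta)$, where $\theta$ is a possibly empty list of auxiliary complex parameters. An *integer scheme* with parameters $(f,c,\sigma,m)$, where $m\ge2$, consists of the following.

1. There are integer matrices $A_1,\dots,A_M$, each with $f$ columns and at most $c$ rows. They depend neither on $\omega$ nor on the user.
2. There are $\sigma$ slots. Let user $k$ want a *block* $x_k\in\mathbb Z^f$. In each slot, transmitter $j$ sends a linear combination of the entries of $A_jx_1,\dots,A_jx_K$, with coefficients that are rational functions of $\omega$.
3. Each receiver listens in a fixed set of slots. In each such slot, its noiseless output has the form
$$\sum_i\psi_i(\omega)\,\xi_i(x_1,\dots,x_K)$$
with at most $m$ terms. The $\psi_i$ are rational functions, linearly independent over $\mathbb C$, and the $\xi_i$ are integer linear forms. The values of all the forms seen by receiver $k$ determine $x_k$.

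**Lemma 5.** Suppose a sequence of integer schemes satisfies $c/f\to\mu>1/M$ and $\sigma m/f\to\delta$. Then $\delta^*(\mu)\le\delta$.

The proof uses a theorem of Kleinbock [14, Theorem 1.1], in the following form.

> Let $g=(g_1,\dots,g_d)$ be holomorphic on a connected open subset of a complex vector space, with $1,g_1,\dots,g_d$ linearly independent over $\mathbb R$. For almost every $\omega$ and every $\varepsilon>0$, the inequality $|q_0+q\cdot g(\omega)|\le\|q\|_\infty^{-(d-1)/2-\varepsilon}$ has finitely many solutions with $q_0\in\mathbb Z$ and $q\in\mathbb Z^d\setminus\{0\}$.

*Proof of Lemma 5.* We show that one integer scheme gives $\delta^*(\mu')\le\sigma m/f$ for every $\mu'>c/f$. This suffices, because the finite convex function $\delta^*$ is continuous on $(1/M,\infty)$.

**Separation.** Extend each family $(\psi_i)$ to exactly $m$ linearly independent rational functions. Apply Kleinbock's theorem to the ratios $\psi_i/\psi_1$, $i\ge2$. Also discard the null set on which some nontrivial integer combination of the $\psi_i$ vanishes. For almost every $\omega$ and every $\varepsilon>0$, there is then $\kappa>0$ such that
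$$\Big|\sum_{i=1}^m q_i\psi_i(\omega)\Big|\ge\kappa\,\|q\|_\infty^{-(m-2)/2-\varepsilon}\qquad\text{for all }q\in\mathbb Z^m\setminus\{0\}.\tag{4}$$
By Fubini's theorem, we can fix $\theta$ so that (4) holds for almost every $H$, for all of the finitely many families.

**Placement.** Fix a small $\varepsilon>0$. Put $Q=\lfloor P^{1/(m+4\varepsilon)}\rfloor$ and $\mathcal A=\{0,\dots,Q-1\}^f$. The Gilbert–Varshamov argument gives a code in $\mathcal A^\nu$ with minimum distance greater than $2\varepsilon\nu$ and with at least $2^{-\nu}|\mathcal A|^{(1-2\varepsilon)\nu}$ words. Encode each file with this outer code, taking
$$\nu=\left\lceil \frac{L}{(1-2\varepsilon)f\log Q-1}\right\rceil .$$

For every symbol $x$ of every file's codeword, transmitter $j$ stores $A_jx$. Each entry of $A_jx$ takes $O(Q)$ values, so this costs at most $\nu c(\log Q+O(1))$ bits per file. That is less than $\mu'L$ when $\varepsilon$ is small and $P,L$ are large. The placement does not involve $H$ or the demands.

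**Delivery.** Run the integer scheme once for each of the $\nu$ code positions. Its inputs are bounded by $C_HQ$ for some constant $C_H$. Multiply them by $\sqrt P/(C_HQ)$ to meet the power constraint.

All forms $\xi_i$ have size $O(Q)$. By (4), distinct tuples of their values produce noiseless outputs at distance at least
$$\kappa'\sqrt P\,Q^{-m/2-\varepsilon}\ \ge\ \kappa'Q^{\varepsilon},$$
where $\kappa'>0$ does not depend on $P$. A receiver therefore recovers its block unless some noise sample in the $\sigma$ slots has modulus at least $\kappa'Q^\varepsilon/2$.

These bad events are independent across code positions. For large $P$, each has probability less than $\varepsilon/2$. By the law of large numbers, the outer code corrects all errors with probability tending to 1 as $L\to\infty$.

Finally, $T=\sigma\nu$, so $T\log P/L$ tends to $\sigma(m+4\varepsilon)/((1-2\varepsilon)f)$. Let $\varepsilon\to0$. ∎

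**Remark 6 (time-varying channels).** Lemma 5 also holds if $H$ is drawn independently at each channel use from a distribution with a density. Draw $\theta$ in the same way, and repeat every slot $m$ times.

Linear independence makes $\det[\psi_i(\omega_s)]_{s,i\le m}$ a nonzero rational function, so this matrix is almost surely invertible. Send two code positions at once, as real and imaginary parts, and take $Q=\lfloor P^{1/2-\varepsilon}\rfloor$. After the receiver inverts the matrix, the noise is $O(P^{-\varepsilon})$ times an almost surely finite random variable whose law does not depend on $P$. Rounding thus recovers the forms with probability tending to 1. The same outer code gives delivery time $\sigma m/f$ as $\varepsilon\to0$.

**Notation.** Given $D$ variables, let $\mathcal P_n$ be the set of integer polynomials in which every exponent is less than $n$. We identify $\mathcal P_n$ with $\mathbb Z^{n^D}$. To *store* a polynomial means to store its coefficients. In all schemes below, $n\to\infty$ while $M$, $K$ and $D$ stay fixed.

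## 4. Proof of Theorem 1

Put $r=\lceil1/\mu\rceil$ and $S=\min\{K,M-r+1\}$. If $r=M$, the claim is $\mathrm{DoF}\ge1$, which time division achieves. So assume $r<M$. Then $S\ge2$ and $1/r>1/M$. We use only the first $r+S-1$ transmitters.

**Storing a piece.** Take $D=(S-1)r$ variables $z_{ia}$, with $1\le i\le S-1$ and $1\le a\le r$. A *piece* is a column vector $w=(w_1,\dots,w_r)^{\mathsf T}\in\mathcal P_n^r$.

- Transmitter $a\le r$ stores $w_a$.
- Transmitter $r+i$ stores $\sum_{a=1}^r z_{ia}w_a$.

Every stored polynomial lies in $\mathcal P_{n+1}$. Thus each transmitter stores at most $(n+1)^D$ integer linear forms in the $rn^D$ coefficients of the piece.

**Sending a piece.** Fix a user $k$ and a set $\mathcal U$ of $S-1$ other users. Restrict $H$ to the transmitters in use. Write the rows indexed by $\mathcal U$ as $[\,C\mid C'\,]$, where $C$ has $r$ columns and $C'$ is square. Write row $k$ as $[\,h\mid h'\,]$ in the same way. Define
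$$\zeta=-(C')^{-1}C,\qquad \gamma=h+h'\zeta .$$

Each transmitter evaluates its stored polynomial at $z=\zeta$. The resulting input vector is
$$\begin{pmatrix}w(\zeta)\\ \zeta\,w(\zeta)\end{pmatrix}.$$
The users in $\mathcal U$ receive $(C+C'\zeta)w(\zeta)=0$. User $k$ receives
$$\sum_{a=1}^r\gamma_a\,w_a(\zeta).\tag{5}$$

The rational map $H\mapsto(\zeta,\gamma)$ is onto $\mathbb C^D\times\mathbb C^r$: any value is attained by taking $C'=-I$, $C=\zeta$, $h'=0$ and $h=\gamma$. Hence the entries of $\zeta$ and $\gamma$ are algebraically independent. In particular, the $rn^D$ functions $\gamma_a\zeta^{e}$, with $e\in\{0,\dots,n-1\}^D$, are linearly independent. Their coefficients in (5) are exactly the coefficients of the piece.

**Silencing and rotation.** A block consists of $S$ pieces, and there are $K$ slots. In slot $b$, serve users $b,b+1,\dots,b+S-1$ modulo $K$, and silence the others. Send each served user a new piece, taking $\mathcal U$ to be the set of the other served users, and add the $S$ input vectors.

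Each served user sees (5) with no interference. Each user is served in $S$ slots, so it obtains its whole block. This is an integer scheme with
$$f=Srn^D,\qquad c=S(n+1)^D,\qquad \sigma=K,\qquad m=rn^D .$$
Here $c/f\to1/r$ and $\sigma m/f=K/S$. By Lemma 5,
$$\delta^*(\mu)\le\delta^*(1/r)\le K/S,$$
which says that $\mathrm{DoF}(\mu)\ge S$.

Bound (1) with $\ell=\min\{M,K\}$ gives $\delta^*\ge\delta_0$. The remaining assertions follow from
$$M+1-r>M-1/\mu=M\bigl(1-1/(\mu M)\bigr).\qquad∎$$

## 5. Three further schemes

The schemes below improve on complete silencing. Instead of discarding a receiver's slot, we align the interference at that receiver into part of its signal space and use the rest.

### 5.1 Square networks with half-size caches

**Proposition 7.** If $M=K\ge3$, then $\delta^*(1/2)\le(2K-1)/(2K-2)$.

*Proof.* Take $D=(K-1)^2$ variables $z_{ji}$, with $2\le j\le K$ and $1\le i\le K-1$. Set $z_{11}=0$. A block consists of $K-1$ pairs $(u,v)\in\mathcal P_n^2$. For each pair, transmitter $j$ stores $u+z_{j1}v$.

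Let $G=H^{-1}$, with columns $g_1,\dots,g_K$. For $k\ne l$, put
$$\rho^l_{jk}=G_{jl}/G_{jk},\qquad \beta^l_{jk}=\rho^l_{jk}-\rho^l_{1k}.$$
Let $\beta^l$ be the square array $(\beta^l_{jk})_{j\ge2,\,k\ne l}$.

The entries of $G$ are algebraically independent. For fixed $l$, so are the ratios $\rho^l_{jk}$. An invertible linear change of variables then shows that the entries of $\beta^l$, together with the $\rho^l_{1k}$, are algebraically independent.

Assign the $K-1$ pairs of user $k$ to the indices $l\ne k$. Evaluate the pair assigned to $l$ by substituting the columns of $\beta^l$ for the columns of $z$, with column $k$ placed first. Call the results $u_{kl}$ and $v_{kl}$.

The set $\mathcal P_n$ is invariant under permutations of the variables. So for fixed $l$ and all $k\ne l$, these results are integer combinations of the same $n^D$ monomials in $\beta^l$.

Use one slot, with auxiliary scaling factors $\theta_1,\dots,\theta_K$ as in [2]. Transmitter $j$ sends
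$$\sum_k\sum_{l\ne k}\theta_l\,G_{jk}\,(u_{kl}+\beta^l_{jk}v_{kl}),$$
which it can compute from what it stores. The input vector contributed by $(k,l)$ is
$$\theta_l\bigl[g_k(u_{kl}-\rho^l_{1k}v_{kl})+g_lv_{kl}\bigr].$$
Since $HG=I$, receiver $k$ sees
$$\sum_{l\ne k}\theta_l\,(u_{kl}-\rho^l_{1k}v_{kl})\;+\;\theta_k\sum_{k'\ne k}v_{k'k}.$$

The first sum involves $2(K-1)n^D$ functions, whose coefficients give the block of user $k$. The second involves $n^D$ functions. All these functions are linearly independent: the $\theta_l$ separate different values of $l$, and for fixed $l$ the algebraic independence above applies. Thus
$$f=2(K-1)n^D,\quad c=(K-1)(n+1)^D,\quad \sigma=1,\quad m=(2K-1)n^D .$$
Apply Lemma 5. ∎

### 5.2 One more receiver than transmitters

**Proposition 8.** If $K=M+1$, then $\delta^*\bigl(\tfrac{M+1}{2M}\bigr)\le\tfrac{M+1}{M}$.

*Proof.* Take $D=M(M-1)$ variables $z_{ji}$, with $1\le j\le M$ and $1\le i\le M-1$. A block consists of $M-1$ pairs $(u,v)\in\mathcal P_n^2$ and two single polynomials in $\mathcal P_n$. Transmitter $j$ stores both single polynomials, and $u+z_{j1}v$ for each pair.

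We describe one slot, in which each user $k<M$ obtains a pair and users $M$ and $M+1$ each obtain a single polynomial.

Let $G$ be the inverse of the matrix formed by the first $M$ rows of $H$, and let $g_1,\dots,g_M$ be its columns. Let $\gamma$ be the last row of $HG$. The entries of $G$ and $\gamma$ are algebraically independent. For $k<M$, put
$$\beta_{jk}=\gamma_k\,G_{jM}/G_{jk}-\gamma_M .$$
Given $\gamma$ and $g_M$, we can solve rationally for $G_{jk}$ in terms of $\beta_{jk}$. Hence the entries of $\beta$, together with $\gamma_M$, are algebraically independent.

Evaluate the pair of user $k<M$ at $\beta$, with column $k$ placed first, to get $u_k,v_k$. Evaluate the single polynomials of users $M$ and $M+1$ at $\beta$ to get $w$ and $w'$. Transmitter $j$ sends
$$\sum_{k<M}\frac{G_{jk}}{\gamma_k}(u_k+\beta_{jk}v_k)+G_{jM}\Big(\frac{w}{\gamma_M}+w'\Big).$$
The $k$-th summand contributes the vector $g_k(u_k-\gamma_Mv_k)/\gamma_k+g_Mv_k$. The noiseless outputs are therefore
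$$\begin{aligned}
Y_k&=(u_k-\gamma_Mv_k)/\gamma_k\qquad(k<M),\\
Y_M&=\gamma_M^{-1}w+\Big(w'+\sum_{k<M}v_k\Big),\\
Y_{M+1}&=\gamma_Mw'+\Big(w+\sum_{k<M}u_k\Big).
\end{aligned}$$
Each output is an integer combination of $2n^D$ linearly independent functions. In each case the desired coefficients can be read off directly.

Use $M+1$ slots and rotate the roles of the users cyclically. Every user obtains $M-1$ pairs and two single polynomials. Thus
$$f=2Mn^D,\quad c=(M+1)(n+1)^D,\quad \sigma=M+1,\quad m=2n^D .$$
Apply Lemma 5. ∎

### 5.3 Two transmitters

**Proposition 9.** If $M=2$ and $K\ge3$, then $\delta^*\bigl(\tfrac{K}{2K-2}\bigr)\le\tfrac K2$.

*Proof.* **Coordinates.** Let $G$ be the inverse of the matrix formed by the first two rows of $H$. For $k\ge3$, write row $k$ of $HG$ as $\gamma_k(1,\lambda_k)$. Write row $j$ of $G$ as $G_{j1}(1,z_jt)$, where $z_1=1$ and $z_2=z$. The functions $t,z,\lambda_3,\dots,\lambda_K$ are algebraically independent.

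If the inputs are
$$X_j=G_{j1}(p+z_jtq),\qquad j=1,2,\tag{6}$$
then the noiseless outputs are $Y_1=p$, $Y_2=q$, and $Y_k=\gamma_k(p+\lambda_kq)$ for $k\ge3$.

**Interpolation.** Let $\mathbb F=\mathbb Q(z,\lambda_3,\dots,\lambda_K)$. For $p,q\in\mathbb F[t]$ of degree at most $K-2$, define $\Phi(p,q)=(a,b,(s_{jk}))$ by
$$a=p(0),\qquad b=[t^{K-2}]\,q,\qquad s_{jk}=(p+\lambda_kq)\big|_{t=\lambda_k/z_j}\quad(j=1,2;\ 3\le k\le K).$$
Here $[t^{K-2}]\,q$ is the coefficient of $t^{K-2}$ in $q$.

The polynomial $R_j=p+z_jtq$ has degree at most $K-1$, and its coefficient of $t^{K-1}$ is $z_jb$. At the $K-1$ distinct points $0,\lambda_3/z_j,\dots,\lambda_K/z_j$, it takes the values $a,s_{j3},\dots,s_{jK}$. So $R_j$ is an $\mathbb F$-linear function of $(a,b,s_{j3},\dots,s_{jK})$ alone.

Since $z\ne1$, the polynomials $R_1,R_2$ determine $p,q$. Hence $\Phi$ is injective. Its domain and target both have dimension $2K-2$, so it is bijective. Choose a nonzero $\Delta\in\mathbb Z[z,\lambda_3,\dots,\lambda_K]$ such that the matrix $\Delta\Phi^{-1}$ has integer polynomial entries. Let $e$ bound their degrees.

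**The scheme.** Use the $D=K-1$ variables $z,\lambda_3,\dots,\lambda_K$. A block consists of two single polynomials and $K-2$ pairs of polynomials, all in $\mathcal P_n$. Transmitter $j$ stores both single polynomials and the $j$-th member of each pair.

In one slot, user 1 is sent a single polynomial $a$, user 2 a single polynomial $b$, and each user $k\ge3$ a pair $(s_{1k},s_{2k})$. Set
$$(p,q)=\Delta\,\Phi^{-1}\bigl(a,b,(s_{jk})\bigr).$$
By the interpolation step, transmitter $j$ can compute (6) from what it stores.

Up to a fixed nonzero factor, each output is an integer polynomial in $t,z,\lambda_3,\dots,\lambda_K$. It is supported on a fixed set of $(K-1)(n+e+1)^D$ monomials, and its coefficients are integer linear forms in the data. From these coefficients a receiver knows its formal polynomial $p$, $q$ or $p+\lambda_kq$. By the definition of $\Phi$, it obtains $\Delta$ times its desired polynomials, and hence those polynomials themselves.

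Rotate the roles cyclically over $K$ slots. Then
$$f=(2K-2)n^D,\quad c=Kn^D,\quad \sigma=K,\quad m=(K-1)(n+e+1)^D .$$
Apply Lemma 5. ∎

## 6. Proofs of the remaining main results

**Proof of Corollary 2.** Only the lower bound on $K-\mathrm{DoF}$ needs proof. Let $s=\lceil 1/(2\mu)-1/2\rceil$. Then $0\le s\le K-1$ and $|s-1/(2\mu)|\le1/2$.

Bound (1) with $\ell=K-s$, multiplied by $\mathrm{DoF}/K\le1$, gives $\mathrm{DoF}\le K-s+s^2\mu$. Therefore
$$K-\mathrm{DoF}\ \ge\ \frac1{4\mu}-\mu\Big(s-\frac1{2\mu}\Big)^2\ \ge\ \frac14\Big(\frac1\mu-1\Big).\qquad∎$$

**Proof of Theorem 3.** Take $\ell=\min\{M,K\}-1$ in (1). Then $(M-\ell)(K-\ell)=|M-K|+1$ and $K-\ell\delta_0=\delta_0$. So $\delta^*(\mu)=\delta_0$ forces $\mu\ge\mu_0$.

Conversely, $\delta^*(\mu_0)\le\delta_0$ follows from Theorem 1 if $K\le M$, from Proposition 8 if $K=M+1$, and from Proposition 9 if $M=2<K$. ∎

**Proof of Theorem 4.** (a) The lower bound is (1) with $\ell=1,2$. It is attained at $\mu=1/M$ by (2), and on $[\mu_0,1]$ by Theorem 3. It is linear on $[1/M,\mu_0]$, so convexity gives equality there as well.

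(b) The case $K=2$ is part of (a). For $K\ge3$, the lower bound is (1) with $\ell=K-1$. It is attained at $\mu=1/2$ by Proposition 7 and at $\mu=1$ by Theorem 1. Convexity gives equality in between. ∎

## 7. Extensions

### 7.1 Coding across files

The model of [2] lets a cache be any function of the whole library, of at most $\mu NL$ bits. Let $\delta_N^*\le\delta^*$ be the optimum in that model. The argument of [3], with an added averaging step, gives the following bound.

**Proposition 10.** Bound (1) holds for $\delta_N^*(\mu)$ if its second term is multiplied by $N/(N-K+1)$.

*Proof.* Fix distinct demands and a channel whose leading $\ell\times\ell$ block $H_{11}$ is invertible. Let $H_{21}$ be the block below it. Let $W',Y',Z'$ be the requested files, outputs and noises of the first $\ell$ receivers. Let $W'',Z''$ be the requested files and noises of the others. Let $W$ be the library, and let $V$ be the caches of the last $M-\ell$ transmitters.

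Put $E=Z''-H_{21}H_{11}^{-1}Z'$. The triple $(Y',V,E)$ determines all outputs. Fano's inequality and the chain rule give
$$\begin{aligned}
KL-o(L)&\le I(W';Y',E)+I(W'';V,Y',E\mid W')\\
&\le I(W;Y',E)+I(W'';V\mid W').
\end{aligned}$$
The variable $E$ is independent of $W$, and $Z'$ given $E$ is a nondegenerate Gaussian. Hence
$$I(W;Y',E)=h(Y'\mid E)-h(Z'\mid E)\le\ell T(\log P+O_H(1)).$$

If $\ell=K$, the other term is zero. Otherwise, order the files by a uniformly random permutation $\pi$ and let user $k$ request file $\pi(k)$. Define
$$a_i=\mathbb E_\pi\, I\bigl(W_{\pi(i)};V\mid W_{\pi(1)},\dots,W_{\pi(i-1)}\bigr).$$
The files are independent and conditioning reduces entropy, so by symmetry the $a_i$ are nondecreasing. They are nonnegative and sum to $I(W;V)\le(M-\ell)\mu NL$. Thus
$$\mathbb E_\pi\, I(W'';V\mid W')=\sum_{i=\ell+1}^Ka_i\le\frac{K-\ell}{N-\ell}(M-\ell)\mu NL .$$
Use $N-\ell\ge N-K+1$, divide by $L$, and take limits. ∎

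The case $\ell=\min\{M,K\}$ gives $\delta_N^*\ge\delta_0$. So Theorem 1 and the first assertion of Corollary 2 hold for $\delta_N^*$ for every $N\ge K$. The other statements of Section 2 hold in the limit $N\to\infty$.

### 7.2 Fog networks

In [3], the transmitters may also have fronthaul links to a cloud. These links cannot bring the delivery time below the full-cooperation value $\delta_0$, and they can always be left unused. The bounds on $\delta^*$ in Theorem 1 therefore hold for every fronthaul rate. In particular, the factor-2 gap of [3] closes whenever $\mu M\to\infty$.
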